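# Exact distribution of average kinetic energy in a multiple pendulum and breakdown of its monotonic ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermal average of the kinetic energy of each particle in a planar multiple pendulum is obtained exactly, for any number of particles and any masses, lengths and temperature. The expression is used to decide whether, for equal masses, the average increases from the root to the tip. For equal links, this ordering is proved for every number of particles at sufficiently high and at sufficiently low temperatures. In every sufficiently long pendulum, however, it fails over a wide range of intermediate temperatures. The failure follows from a scaling law for the energy profile. The same law shows that, in a long and hot pendulum, the nonuniformity is concentrated in two end layers, with a deficit $k_BT/4$ at the root and an excess $k_BT/4$ at the tip.

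## I. INTRODUCTION

A multiple pendulum is one of the simplest systems in which rigid constraints make thermal equilibrium look nonuniform. The generalized principle of equipartition [1] fixes the average of $p_i\,\partial K/\partial p_i$, but not the average kinetic energy $\langle K_i\rangle$ of an individual particle.

Konishi and Yanagita [2] found in simulations that the average kinetic energy grows toward the free end. By neglecting correlations between links, they derived for $N$ equal masses the approximation

$$\langle K_i\rangle\approx\frac{k_BT}{2}\sum_{j=1}^{i}\frac1{N-j+1},\tag{1}$$

and from it the ordering

$$\langle K_1\rangle<\langle K_2\rangle<\dots<\langle K_N\rangle .\tag{2}$$

Their exact expression, and their proof of Eq. (2), are limited to the double pendulum. The freely jointed chain has been treated approximately for any length [3] and exactly for three particles [4]. A related problem in molecular dynamics is to assign degrees of freedom to the individual atoms of a constrained molecule [5]. To our knowledge, neither an exact expression for general $N$ nor the range of validity of Eq. (2) has been established.

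In this paper we obtain the exact expression for all $N$. We then show that Eq. (2) is a theorem in both temperature limits for a pendulum with equal masses and lengths, but is false in between when $N$ is large. We use three known tools: Fixman's determinant identity [6], stochastically monotone Markov chains [7], and the sign property of cluster expansions with negative activities [8,9].

Section II defines the model. Section III gives the exact expression and general bounds. Section IV treats the ordering and the long pendulum, and Section V summarizes the results. The longer proofs are in the appendices.

## II. MODEL

Particles of masses $m_1,\dots,m_N$, $N\ge2$, move in a vertical plane under gravity $g$. A massless link of length $\ell_j$ joins particles $j-1$ and $j$, where particle $0$ is a fixed pivot. Link $j$ has unit direction $u_j$ and makes an angle $\varphi_j$ with the downward vertical. Links $j$ and $j+1$ meet at *joint* $j$. With $\beta=1/k_BT$, we put

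$$t_j=\cos^2(\varphi_{j+1}-\varphi_j),\qquad \alpha_j=\beta g\ell_j\sum_{n=j}^Nm_n ,\tag{3}$$

and call $\alpha_j$ the *field* on link $j$. The potential energy satisfies $\beta U=-\sum_j\alpha_j\cos\varphi_j$. The kinetic energy is $\sum_iK_i=\frac12\dot\varphi^{\mathsf T}A\dot\varphi$, where $K_i=\frac12m_i|v_i|^2$.

Brackets $\langle\cdot\rangle$ denote the canonical average. The symbol $\mathbb E$ denotes the average over independent angles with densities $p_{\alpha_j}$, where $p_\alpha(\varphi)=e^{\alpha\cos\varphi}/2\pi I_0(\alpha)$ and $I_n$ is the modified Bessel function. Integrating out the momenta shows that the canonical law of the angles is this product law reweighted by $\sqrt{\det A}$.

In terms of $\xi=(\sqrt{m_i}\,v_i)\in\mathbb R^{2N}$, the constraints read $(B\xi)_j\equiv u_j\cdot(v_j-v_{j-1})=0$. The rows of $B$ are independent, since row $j$ is the first that involves particle $j$. Hence $G=BB^{\mathsf T}$ is positive definite. It is tridiagonal, with

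$$G_{jj}=\frac1{m_{j-1}}+\frac1{m_j},\qquad G_{j,j+1}=-\frac{\cos(\varphi_{j+1}-\varphi_j)}{m_j},\qquad\frac1{m_0}\equiv0 .\tag{4}$$

In polar coordinates for the links, $A$ is the angular block of the unconstrained mass matrix and $G$ is the radial block of its inverse. Jacobi's identity for complementary minors therefore gives Fixman's relation [6]

$$\det A=\det G\,\prod_jm_j^2\ell_j^2 .\tag{5}$$

At fixed angles, $\xi$ is Gaussian with covariance $k_BT\,P$, where $P=1-B^{\mathsf T}G^{-1}B$ projects onto the allowed velocities. The conditional mean of $K_i$ is thus $k_ik_BT/2$, where $k_i$ is the trace of the $i$th $2\times2$ diagonal block of $P$. The two columns of $B$ that belong to particle $i$ contribute $-m_i\partial G/\partial m_i$ to $G$. Consequently

$$k_i=2+m_i\frac{\partial}{\partial m_i}\ln\det G,\qquad 2\beta\langle K_i\rangle=\langle k_i\rangle=\frac{\mathbb E[k_i\sqrt{\det G}\,]}{\mathbb E\sqrt{\det G}} .\tag{6}$$

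## III. EXACT EXPRESSION FOR AN ARBITRARY NUMBER OF PARTICLES

### A. Series for the average kinetic energy

Define

$$\eta_j=\frac{m_j}{m_{j-1}+m_j}\ \ (2\le j\le N),\qquad\eta_1=\eta_{N+1}=0,\qquad\gamma_j=(1-\eta_j)\eta_{j+1}.$$

For nonnegative integers $n=(n_1,\dots,n_{N-1})$, with $n_0=0$, let $\gamma^n=\prod_j\gamma_j^{n_j}$ and

$$c(n)=\prod_{j=1}^{N-1}\frac{(n_{j-1}-\frac12)_{n_j}}{n_j!},\tag{7}$$

$$M(n)=\sum_{|r_j|\le n_j}\ \prod_{j=1}^{N-1}4^{-n_j}\binom{2n_j}{n_j+r_j}\prod_{j=1}^N\frac{I_{2(r_j-r_{j-1})}(\alpha_j)}{I_0(\alpha_j)} .\tag{8}$$

Here $(x)_k=x(x+1)\cdots(x+k-1)$, the $r_j$ are integers, and $r_0=r_N=0$.

**Theorem 1.** For all masses, lengths and temperatures, the series

$$Z=\sum_nc(n)\gamma^nM(n),\qquad\nu_j=-\frac1Z\sum_nn_j\,c(n)\gamma^nM(n)\tag{9}$$

converge absolutely. With $\nu_0=\nu_N=0$ and $f_{N+1}=0$,

$$\langle K_i\rangle=\frac{k_BT}2\,(1+f_i-f_{i+1}),\qquad f_j=\eta_j(1+2\nu_j)-2(1-\eta_j)\nu_{j-1}.\tag{10}$$

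The derivation is in Appendix A. For $N=2$, Eq. (10) reduces to $2\beta\langle K_1\rangle=(1-\eta_2)\langle(1-\eta_2t_1)^{-1}\rangle$, which is the result of Ref. [2]. For equal masses, $\gamma_1=\frac12$, the other $\gamma_j$ equal $\frac14$, and

$$f_1=0,\qquad f_j=\tfrac12+\nu_j-\nu_{j-1}\quad(2\le j\le N).\tag{11}$$

### B. Bounds

By Eq. (10), $f_jk_BT/2$ is the total excess of the particles $j,\dots,N$ over $k_BT/2$ each. For all parameters,

$$0\le\langle K_i\rangle\le k_BT,\qquad0\le f_j\le1 .\tag{12}$$

The first bound holds because $P$ is a projector. For the second, consider the diagonal block of $P$ belonging to particles $j,\dots,N$, whose eigenvalues lie in $[0,1]$. Motions with particles $1,\dots,j-1$ at rest supply $N-j+1$ eigenvalues equal to $1$. The rank is at most $N-j+2$, because $N-j$ constraints act within the block. The trace therefore lies between these two numbers.

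We show in Appendix C that $\nu_j\ge0$. For equal masses, Eq. (11) then gives $\langle K_N\rangle\le\frac34k_BT$. Equation (1) violates this bound for every $N\ge3$, and its logarithmic growth with $N$ is an artifact of the approximation.

## IV. ORDERING OF THE AVERAGE KINETIC ENERGIES

From now on all masses equal $m$. The $k_i$ do not depend on $m$, so we set $m=1$ in $G$.

### A. Difference between neighboring particles

Gaussian elimination in $G$ from the root and from the tip produces the numbers

$$x_1=0,\quad x_{j+1}=1-\frac{t_j}{1+x_j};\qquad y_N=1,\quad y_j=1-\frac{t_j}{1+y_{j+1}},\tag{13}$$

all in $[0,1]$. Fix $i\le N-2$ and put $X=x_i$, $Y=y_{i+2}$, $s=1-t_i$ and $s'=1-t_{i+1}$. Eliminating all links except $i,i+1,i+2$ gives

$$\det G=\Delta\prod_{l<i}(1+x_l)\prod_{l>i+2}(1+y_l),\qquad\Delta=X+Y+2XY+s(1+Y)+s'(1+X).\tag{14}$$

If particles $i$ and $i+1$ are given inverse masses $\mu$ and $\mu'$, only $\Delta$ changes. It becomes

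$$(X+\mu)(\mu+\mu')(\mu'+Y)-\mu^2t_i(\mu'+Y)-\mu'^2t_{i+1}(X+\mu).$$

By Eq. (6), $k_{i+1}-k_i=(\partial_\mu-\partial_{\mu'})\ln\Delta$ at $\mu=\mu'=1$, that is,

$$k_{i+1}-k_i=\frac{s(1+2Y)-s'(1+2X)}{\Delta}.\tag{15}$$

For $i=N-1$ the remaining determinant is $(X+\mu)(\mu+\mu')-\mu^2t_i$, and

$$k_N-k_{N-1}=\frac{2s}{1+2X+s}.\tag{16}$$

Thus $\langle K_N\rangle>\langle K_{N-1}\rangle$ at every temperature. The expression in Eq. (15), in contrast, takes both signs.

### B. High temperature

**Theorem 2.** For equal masses, any lengths and any $N$, the limits $\lim_{\beta\to0}\beta\langle K_i\rangle$ increase strictly with $i$. Hence Eq. (2) holds at all sufficiently high temperatures, and at all temperatures if $g=0$.

*Proof.* By continuity we may set all $\alpha_j=0$, and by Eq. (16) we may take $i\le N-2$. The $t_j$ are then independent under $\mathbb E$, with density $1/\pi\sqrt{t(1-t)}$. Define

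$$H(X,Y)=\mathbb E_{s,s'}\frac{s(1+2Y)-s'(1+2X)}{\sqrt\Delta},\qquad(\mathcal Lh)(x)=\sqrt{1+x}\;\mathbb E_t\,h\Big(1-\frac t{1+x}\Big).\tag{17}$$

Let $\rho_p^x$ be the probability measure on $[0,1]$ given by $\int\psi\,d\rho_p^x=\mathcal L^p\psi(x)/\mathcal L^p1(x)$. Equations (6) and (13)–(15) show that $\langle k_{i+1}-k_i\rangle$ is a positive multiple of

$$\iint H(X,Y)\,\rho_p^0(dX)\,\rho_{p'}^1(dY),\qquad p=i-1,\quad p'=N-i-2 .\tag{18}$$

Two facts are proved in Appendix B.

(i) $H$ is continuous and antisymmetric on $[0,1]^2$, and strictly increasing in $Y$.

(ii) $\rho_p^x$ is stochastically increasing in $x$. That is, $\int\psi\,d\rho_p^x$ is nondecreasing in $x$ whenever $\psi$ is nondecreasing.

If $p\le p'$, then $\rho_{p'}^1$ is a mixture of the measures $\rho_p^x$, and each of these dominates $\rho_p^0$ by (ii). If $p>p'$, then $\rho_p^0$ is a mixture of the measures $\rho_{p'}^x$, and each of these is dominated by $\rho_{p'}^1$. In both cases $\rho_{p'}^1$ dominates $\rho_p^0$.

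The two measures differ, since the lowest points of their supports are $1/(p'+1)$ and $0$. By (i), the integral (18) is therefore strictly larger than $\iint H\,d\rho_p^0\,d\rho_p^0=0$. ∎

### C. Low temperature

Fix $N$ and $g>0$, and let $r=N-i-1$. At the straight configuration, $X=0$ and $Y=1/r$. Equations (15) and (16) then give

$$k_{i+1}-k_i=(r+2)(\varphi_{i+1}-\varphi_i)^2-r(\varphi_{i+2}-\varphi_{i+1})^2+O(|\varphi|^4).$$

The weight $\sqrt{\det G}$ is smooth and positive, so Laplace's method gives $\langle\varphi_j\varphi_l\rangle=\delta_{jl}/\alpha_j+O(T^2)$ and $\langle|\varphi|^4\rangle=O(T^2)$. Hence

$$\langle K_{i+1}\rangle-\langle K_i\rangle=\frac{(k_BT)^2}{2mg}\left[\frac1{\ell_i}+\frac2{(N-i)\ell_{i+1}}-\frac1{\ell_{i+2}}\right]+O(T^3),\tag{19}$$

where the last term in the bracket is absent for $i=N-1$.

For equal lengths the bracket is positive, so Eq. (2) holds at all sufficiently low temperatures. Equal masses alone are not enough. A triple pendulum with $\ell_1=\ell_2>2\ell_3$ has $\langle K_2\rangle<\langle K_1\rangle$ at low temperature.

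### D. Long pendulum

We now take equal lengths $\ell$ and put

$$b=\frac{mg\ell}{k_BT},\qquad\text{so that}\qquad\alpha_j=b\,(N-j+1).$$

Let $d=\min(j,N-j)$ be the distance of joint $j$ from the ends.

**Theorem 3.** There is an even real-analytic function $\Phi$, independent of all parameters, with the following property. For each $a_0>0$ there is $\kappa>0$ such that, uniformly in $N$, $b\le1$ and $j\le N-1$ with $\alpha_j\le a_0$,

$$f_j=\tfrac12-b\,\Phi'(\alpha_j)+O(b^2+e^{-\kappa d}),\tag{20}$$

$$2\beta\langle K_j\rangle=1-b^2\Phi''(\alpha_j)+O(b^3+e^{-\kappa d}),\tag{21}$$

$$2\beta\big(\langle K_{j+1}\rangle-\langle K_j\rangle\big)=b^3\Phi'''(\alpha_j)+O(b^4+e^{-\kappa d}).\tag{22}$$

Moreover, the number $a_*=\inf\{a>0:\Phi'''(a)<0\}$ satisfies $0<a_*<400$.

The function $\Phi(a)$ is the value of $\nu_j$ in an infinite chain with the same field $a$ on every link. It is constructed in Appendix C, and the theorem is proved in Appendix D.

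Consider first $N\to\infty$ with $bN$ bounded, so that the energy per particle is at least of the order needed to raise the pendulum. By Eq. (21), the interior particles have $\langle K_j\rangle=\frac12k_BT\,[1+O(N^{-2})]$, up to terms that decay exponentially away from the ends. By Eq. (20), the layer at the tip carries a total excess that tends to $k_BT/4$. The layer at the root has an equal deficit.

Equation (22) decides the ordering in the interior.

**Theorem 4.** For every $a_0>a_*$, for instance $a_0=400$, there is $b_0>0$, independent of $N$, such that Eq. (2) is false whenever

$$\frac1{b_0}\le\frac{k_BT}{mg\ell}\le\frac N{a_0}.\tag{23}$$

*Proof.* Choose $a\in(0,a_0)$ with $\Phi'''(a)<0$. Since $bN\ge a_0$, for small $b$ there is a $j$ with $|\alpha_j-a|\le b$. This joint has $d\ge\min(a,a_0-a)/b-2$. The right-hand side of Eq. (22) is then $b^3\Phi'''(a)+O(b^4)$, which is negative for $b\le b_0$. ∎

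The constant $a_*$ is the exact threshold for the interior profile. If $N\to\infty$ with $bN\to a_0$, the rescaled deviation $(2\beta\langle K_j\rangle-1)/b^2$ tends to $-\Phi''(\alpha_j)$ in the interior. This profile increases toward the tip if $a_0<a_*$, and does not if $a_0>a_*$.

## V. SUMMARY AND DISCUSSIONS

We obtained the exact average kinetic energy of every particle of a multiple pendulum and determined how its ordering depends on temperature. When a sufficiently long pendulum with equal masses and lengths is heated, Eq. (2) first holds, then fails throughout the range (23), and finally holds again. The reversed differences are of relative size $b^3$, so they do not conflict with the simulations of short pendulums in Ref. [2].

The proof of Theorem 2 also covers the planar freely jointed chain with equal masses labeled $0,\dots,N$ and no pivot or gravity. The only change is $G_{11}=2$, that is, $x_1=1$, so that $\rho_p^0$ is replaced by $\rho_p^1$ in Eq. (18). If $p>p'$, this measure is a mixture of the $\rho_{p'}^x$ and is dominated by $\rho_{p'}^1$. The two differ because their supports start at $1/(p+1)$ and $1/(p'+1)$. Hence $\langle K_{i+1}\rangle>\langle K_i\rangle$ for $N/2\le i\le N-1$. This proves, for every length, the increase from the middle to both ends that was obtained approximately in Ref. [3].

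Our results concern equilibrium averages, and we make no claim about ergodicity. A canonical average is a mixture of microcanonical ones, so Theorem 4 implies that the ordering also fails on some energy surfaces. The upper bound on $a_*$ is crude. We have not shown that the ordering holds up to the ends of the chain whenever $bN<a_*$, or that the low-temperature range of Sec. IV C is uniform in $N$.

## APPENDIX A: DERIVATION OF THE EXACT EXPRESSION

Let $D=\det G/\prod_jG_{jj}$. By Eq. (4), $G_{j,j+1}^2/(G_{jj}G_{j+1,j+1})=\gamma_jt_j$. Elimination from the tip gives

$$D=\prod_j\tau_j,\qquad\tau_N=1,\qquad\tau_j=1-\gamma_jt_j/\tau_{j+1}.$$

The $\tau_j$ are smallest at $t\equiv1$, where they are positive because $G$ is positive definite. They remain positive if the $\gamma_j$, regarded as independent variables, are slightly increased. We can therefore apply the binomial series

$$\tau_j^{1/2-k}=\sum_{n_j\ge0}\frac{(k-\frac12)_{n_j}}{n_j!}(\gamma_jt_j)^{n_j}\tau_{j+1}^{-n_j}$$

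successively for $j=1,2,\dots$, with $k=n_{j-1}$. The result is

$$\sqrt D=\sum_nc(n)\gamma^n\prod_jt_j^{n_j}.$$

The same steps applied to $D^{-1/2}$ give a convergent series with nonnegative terms, in which $(k-\frac12)_{n_j}$ is replaced by $(k+\frac12)_{n_j}\ge|(k-\frac12)_{n_j}|$. Thus the series for $\sqrt D$ converges absolutely and uniformly in the angles, also for slightly larger $\gamma_j$. It may be averaged and differentiated term by term.

Using $\cos^{2n}\theta=4^{-n}\sum_r\binom{2n}{n+r}e^{2ir\theta}$ and $\int e^{ik\varphi}p_\alpha\,d\varphi=I_k(\alpha)/I_0(\alpha)$, we find $\mathbb E\prod_jt_j^{n_j}=M(n)$. Hence

$$Z=\mathbb E\sqrt D,\qquad\nu_j=-\gamma_j\,\partial\ln Z/\partial\gamma_j .$$

By Eq. (6), with the fields held fixed,

$$2\beta\langle K_i\rangle=2+m_i\frac\partial{\partial m_i}\Big(\sum_j\ln G_{jj}+2\ln Z\Big).$$

The operator $m_i\partial/\partial m_i$ takes $\ln G_{ii}$ and $\ln G_{i+1,i+1}$ to $-(1-\eta_i)$ and $-\eta_{i+1}$. It takes $\ln\gamma_{i-1}$, $\ln\gamma_i$ and $\ln\gamma_{i+1}$ to $1-\eta_i$, $-1-\eta_i+\eta_{i+1}$ and $\eta_{i+1}$. Therefore

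$$2\beta\langle K_i\rangle=1+\eta_i-\eta_{i+1}-2(1-\eta_i)\nu_{i-1}+2(1+\eta_i-\eta_{i+1})\nu_i-2\eta_{i+1}\nu_{i+1},$$

which is Eq. (10).

## APPENDIX B: MONOTONICITY AT ZERO FIELD

### 1. Proof of (i)

Antisymmetry follows by exchanging $s$ and $s'$. Continuity follows by dominated convergence, since the numerator in Eq. (17) is at most $3\Delta$ in modulus.

For $Y>0$ we may differentiate under the average. The $Y$ derivative of the integrand, multiplied by $2\Delta^{3/2}$, is

$$s\,[\,2X+2Y+4XY+3s+2sY+4s'(1+X)-1\,]+s'(1+2X)(1+2X+s).$$

This exceeds $(1+2X)^2s'-s$ when $s>0$. It therefore suffices to show that

$$\mathbb E[s\Delta^{-3/2}]\le(1+2X)^2\,\mathbb E[s'\Delta^{-3/2}].\tag{B1}$$

Let $\tilde\Delta$ be $\Delta$ with $s$ and $s'$ exchanged, so that $\Delta-\tilde\Delta=(s-s')(Y-X)$. If $Y\ge X$, then

$$\mathbb E[(s-s')\Delta^{-3/2}]=\tfrac12\mathbb E[(s-s')(\Delta^{-3/2}-\tilde\Delta^{-3/2})]\le0 .$$

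If $Y<X$, then $\Delta\le(1+X)\tilde\Delta$, and

$$\mathbb E[s\Delta^{-3/2}]=\mathbb E[s'\tilde\Delta^{-3/2}]\le(1+X)^{3/2}\,\mathbb E[s'\Delta^{-3/2}].$$

In both cases Eq. (B1) follows.

### 2. Proof of (ii)

Consider positive $C^1$ functions $h$ on $[0,1]$ that satisfy

$$0\le h'(x)/h(x)\le1/(1+x).\tag{B2}$$

Put $z=1/(1+x)$, $w=zt$ and $\Gamma(z)=\mathbb E\,h(1-w)$, so that $\mathcal Lh=z^{-1/2}\Gamma(z)$. Let $\theta=-z\Gamma'/\Gamma$. Then

$$0\le\theta\le\frac{\mathbb E\big[h(1-w)\frac w{2-w}\big]}{\mathbb E\,h(1-w)}\le\mathbb E\frac w{2-w}\le\mathbb E\frac t{2-t}=\sqrt2-1<\frac12 .\tag{B3}$$

The first two inequalities use Eq. (B2). The third is Chebyshev's inequality for a nonincreasing and an increasing function of $t$. Since $(\ln\mathcal Lh)'=z(\frac12+\theta)$, the function $\mathcal Lh$ again satisfies Eq. (B2). Hence every $h_p=\mathcal L^p1$ does.

The Markov operator $\mathcal P_h\psi=\mathcal L(h\psi)/\mathcal Lh$ moves $x$ to $1-w$, where

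$$\mathrm{Prob}(w\le u)=\frac1{\pi\Gamma(z)}\int_0^u\frac{h(1-w)\,dw}{\sqrt{w(z-w)}}\qquad(0<u<z).$$

The logarithmic derivative of the integral with respect to $z$ is at most $-1/(2z)$. That of $1/\Gamma$ is $\theta/z<1/(2z)$. The probability therefore decreases in $z$ for $z>u$, and it equals $1$ for $z\le u$. Hence it is nondecreasing in $x$, which means that $\mathcal P_h$ preserves nondecreasing functions.

Finally, $\mathcal L^{p+1}\psi/h_{p+1}=\mathcal P_{h_p}(\mathcal L^p\psi/h_p)$, and (ii) follows by induction on $p$.

## APPENDIX C: AN EXPANSION WITH POSITIVE TERMS

### 1. Clusters

Call $n$ a *run* if its nonzero entries fill an interval of joints $p,\dots,r-1$. Such a run occupies the links $p,\dots,r$. Every $n$ splits uniquely into runs that occupy disjoint sets of links, and $c(n)\gamma^nM(n)$ factorizes over these runs. For a single run, exactly one factor in Eq. (7) is negative. Thus $Z$ is the partition function of a hard-core gas of runs with negative activities.

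The following argument is the one-dimensional case of the sign property of such gases [8,9]. Let $W_{pr}\ge0$ be the sum of $|c(n)|\gamma^nM(n)$ over the runs that occupy links $p,\dots,r$. Let $Z_r$ be $Z$ with $\gamma_l=0$ for $l\ge r$, and let $Z_0=1$. Each $Z_r$ is positive, being the average of the square root of a principal minor of a positive definite matrix. Also,

$$Z_r=Z_{r-1}-\sum_{p<r}W_{pr}Z_{p-1}.$$

The ratios $Q_r=Z_{r-1}/Z_r$ therefore satisfy

$$Q_r=\frac1{1-S_r},\qquad S_r=\sum_{p<r}W_{pr}Q_p\cdots Q_{r-1}.$$

Positivity of $Q_r$ forces $S_r<1$. By induction, $Q_r$ and $\ln Q_r$ are convergent power series in the $W_{pr}$ with nonnegative coefficients. Since $-\ln Z=\sum_r\ln Q_r$, we obtain

$$-\ln Z=\sum_\sigma\lambda(\sigma)\gamma^{n(\sigma)}M(\sigma),\qquad\lambda(\sigma)\ge0 .$$

Here a *cluster* $\sigma$ is a finite multiset of runs, $n(\sigma)$ is their sum, and $M(\sigma)$ is the product of their $M(n)$.

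The coefficient $\lambda(\sigma)$ can be computed with the activities of all other runs set to zero. It is therefore translation invariant and independent of $N$ and of the fields. It vanishes unless the joints covered by $\sigma$ form an interval, because $Z$ factorizes when no run covers a given joint. We keep only clusters that cover an interval.

The expansion also converges for slightly larger $\gamma_j$, so differentiation gives

$$\nu_j=\sum_\sigma\omega_j(\sigma)M(\sigma),\qquad\omega_j(\sigma)=\lambda(\sigma)\,n_j(\sigma)\,\gamma^{n(\sigma)}\ge0 .\tag{C1}$$

### 2. A sum rule

Take equal masses. For a cluster covering joint $j$, let $|\sigma|$ be the number of joints it covers, and let $e(\sigma)$ be the number of these with index at least $j$.

The derivation of Eq. (C1) also applies when $\mathbb E$ is concentrated on the straight configuration, in which case $M\equiv1$. Consider a straight pendulum with $j+L$ links. It has $x_j=0$ and $y_{j+1}=1/L$. As a function of $t_j$, its determinant is proportional to $1+1/L-t_j$, so $\nu_j=L/2$. This is the sum of $\omega_j(\sigma)$ over the clusters with $e(\sigma)\le L$. Taking differences in $L$ gives

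$$\sum_{\sigma:\,e(\sigma)=L}\omega_j(\sigma)=\frac12\qquad(1\le L\le N-j).\tag{C2}$$

Let $\omega(\sigma)$ be the weight for joint $0$ of a doubly infinite chain with all $\gamma_l=\frac14$. Any finite set of its clusters can be translated into the joints $2,\dots,N-1$ of a long pendulum. Hence $\omega$ satisfies Eq. (C2) for all $L$, with $\le$ in place of $=$.

### 3. Decay of the moments

Put $\varepsilon(a)=I_2(a)/I_0(a)$ and $q(a)=[1+\varepsilon(a)]/2<1$. For every $\varphi$,

$$\int\cos^2(\varphi'-\varphi)\,p_a(\varphi')\,d\varphi'=\tfrac12[1+\varepsilon(a)\cos2\varphi]\le q(a).$$

Suppose that $\sigma$ covers $k$ joints $l$ with $q(\alpha_{l+1})\le q$. In each run, bound $t_l^{n_l}$ by $t_l$ at these joints and by $1$ at the others. Integrating the angles from the tip side gives

$$0\le M(\sigma)\le q^k .\tag{C3}$$

Write $M_a(\sigma)$ for $M(\sigma)$ when all fields equal $a$, and define

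$$\Phi(a)=\sum_\sigma\omega(\sigma)M_a(\sigma).$$

Equations (C2) and (C3) show that the series converges, with

$$0\le\Phi(a)\le\frac12\sum_{L\ge1}q(a)^L=\frac{aI_0(a)}{2I_1(a)}-\frac12\le\frac12\sqrt{1+a^2}\qquad(a>0).\tag{C4}$$

We used $I_0-I_2=2I_1/a$ and the inequality $I_1(a)/I_0(a)\ge a/(1+\sqrt{1+a^2})$ [10].

## APPENDIX D: PROFILE OF A LONG PENDULUM

All constants in this appendix depend only on $a_0$, and $\kappa>0$ may decrease from line to line. Let $q<1$ be the maximum of $q(a)$ on $[0,a_0+2]$.

### 1. Analyticity

For real $\alpha$ and complex $|z|\le\delta<\ln2$, we have $|I_0(\alpha+z)/I_0(\alpha)|\ge2-e^\delta$. Hence $|p_{\alpha+z}|\le\Lambda p_\alpha$, with $\Lambda=e^\delta/(2-e^\delta)$. Choose $\delta$ so that $\Lambda^4\le1/q$.

A run with $k$ joints involves at most $2k$ links. By Eq. (C3), $M(\sigma)$ is therefore holomorphic in the fields within distance $\delta$ of $[0,a_0+2]$, and there

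$$|M(\sigma)|\le q^{|\sigma|/2}.\tag{D1}$$

Since $|\sigma|\ge e(\sigma)$, the sum rule gives

$$\sum_\sigma\omega(\sigma)|\sigma|^2q^{|\sigma|/2}<\infty,\qquad\sum_{|\sigma|>R}\omega(\sigma)q^{|\sigma|/2}=O(e^{-\kappa R}).\tag{D2}$$

Thus the series for $\Phi$ converges uniformly in a complex neighborhood of $[0,a_0+2]$. The function $\Phi$ is even, because shifting all angles by $\pi$ reverses the fields and preserves every $t_l$. As $a_0$ is arbitrary, $\Phi$ is real-analytic on $\mathbb R$.

### 2. Derivation of Eqs. (20)–(22)

For $d\le3$ the claims follow from Eq. (12). Otherwise put $R=\min(d-3,\lfloor1/b\rfloor)$. Define

$$V(a)=\sum_\sigma\omega(\sigma)M(\sigma),$$

where the sum is restricted to clusters within the joints $-R,\dots,R$, and link $l$ carries the field $a-bl$.

Let $j'\in\{j-1,j,j+1,j+2\}$. The window of joints $j'-R,\dots,j'+R$ lies in $2,\dots,N-1$, and its fields lie in $[0,a_0+2]$. The clusters inside this window contribute exactly $V(\alpha_{j'})$ to $\nu_{j'}$.

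A cluster that covers $j'$ and leaves the window covers at least $R$ joints inside it. The fields decrease toward the tip, so Eq. (C3) also applies to its $e(\sigma)$ joints on the tip side. Thus $M(\sigma)\le q^{\max(R,e(\sigma))}$, and Eq. (C2) gives

$$\nu_{j'}=V(\alpha_{j'})+O(e^{-\kappa R}).\tag{D3}$$

Next, replace the fields $a-bl$ in $V$ by $a$. In a cluster $\sigma$, this changes $|\sigma|+1$ fields, each by at most $b|\sigma|$. By Eq. (D1) and Cauchy's estimates, $M(\sigma)$ and its first three derivatives in $a$ change by $O(b|\sigma|^2q^{|\sigma|/2})$. Cauchy's estimates also control the derivatives of the terms of $\Phi$ that lie outside the window. With Eq. (D2), we obtain

$$V^{(k)}(a)=\Phi^{(k)}(a)+O(b+e^{-\kappa R}),\qquad k\le3,\quad\alpha_{j+2}\le a\le\alpha_{j-1}.\tag{D4}$$

By Eqs. (10) and (11),

$$\begin{aligned}f_j-\tfrac12&=\nu_j-\nu_{j-1},\\2\beta\langle K_j\rangle-1&=-(\nu_{j+1}-2\nu_j+\nu_{j-1}),\\2\beta(\langle K_{j+1}\rangle-\langle K_j\rangle)&=-(\nu_{j+2}-3\nu_{j+1}+3\nu_j-\nu_{j-1}).\end{aligned}$$

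A $k$th difference of $V(\alpha_{j'})$ equals $(-b)^kV^{(k)}$ at an intermediate point. Inserting Eqs. (D3) and (D4), and using $e^{-\kappa R}=O(e^{-\kappa d}+b^4)$, gives Eqs. (20)–(22).

### 3. Bounds on $a_*$

All terms in Eq. (8) are nonnegative, and the term $r=0$ is the zero-field value. Any other $r$ has at least two nonzero differences $r_j-r_{j-1}$, each of which gives a factor $O(a^2)$. Hence $M_a(\sigma)-M_0(\sigma)$ is nonnegative and is $O(a^4)$. By uniform convergence near $a=0$,

$$\Phi(a)=\Phi(0)+\Phi_4a^4+O(a^6).$$

The cluster consisting of a single run with exponent $1$ at joint $0$ has $\omega=\frac18$ and $M_a=\frac12[1+\varepsilon(a)^2]$. Keeping only this cluster, we find

$$\Phi(a)-\Phi(0)\ge\varepsilon(a)^2/16 .\tag{D5}$$

Since $\varepsilon(a)=a^2/8+O(a^4)$, it follows that $\Phi_4\ge1/1024$. Thus $\Phi'''(a)>0$ for small $a>0$, and $a_*>0$.

Suppose that $\Phi'''\ge0$ on $[0,400]$. Then

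$$\frac{\Phi(a)-\Phi(0)}{a^2}=\int_0^1(1-u)\,\Phi''(au)\,du$$

is nondecreasing on this interval. At $a=2$ it exceeds $0.0014$, by Eq. (D5) and $\varepsilon(2)>0.3$. At $a=400$ it is below $0.0013$, by Eq. (C4). This contradiction shows that $a_*<400$ and completes the proof of Theorem 3.

## REFERENCES

[1] R. C. Tolman, Phys. Rev. **11**, 261 (1918).

[2] T. Konishi and T. Yanagita, *Multiple pendulum and nonuniform distribution of average kinetic energy*, arXiv:2111.11677.

[3] T. Konishi and T. Yanagita, *Apparent violation of equipartition of energy in constrained dynamical systems*, arXiv:0811.4637.

[4] T. Konishi and T. Yanagita, *Exact expression for average kinetic energy of 2-dimensional freely jointed chain and a related model*, arXiv:2109.14968.

[5] S. Sanderson, S. R. Tee, and D. J. Searles, *Local temperature measurement in molecular dynamics simulations with rigid constraints*, J. Chem. Theory Comput. (2024), arXiv:2402.11171.

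[6] M. Fixman, Proc. Natl. Acad. Sci. USA **71**, 3050 (1974).

[7] D. J. Daley, Z. Wahrscheinlichkeitstheorie verw. Geb. **10**, 305 (1968).

[8] J. B. Shearer, Combinatorica **5**, 241 (1985).

[9] A. D. Scott and A. D. Sokal, J. Stat. Phys. **118**, 1151 (2005), arXiv:cond-mat/0309352.

[10] D. E. Amos, Math. Comp. **28**, 239 (1974).
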